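\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ul}{\mathrm{ul}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title{The optimal spatial decay for global solutions to the compressible Euler equations around Dyson's isothermal affine solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rickard proved that small perturbations of Dyson's Gaussian solutions of the compressible Euler equations are global if they are supported in a fixed ball and the background expands linearly in every direction. We remove the support restriction and find the condition that replaces it, in every dimension and for every heat capacity. Each such background determines an explicit norm $h$ on $\R^d$. Small data in a Sobolev space of high order with weight $W$ are all global if and only if $W$ dominates $e^{h}$ up to a power of $|y|$. For stability without loss of derivatives we also find the exact power, and the endpoint weight is included. Below exponential decay there are arbitrarily small smooth data with no classical solution on any time interval. Linear expansion in every direction is shown to be necessary as well.
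\end{abstract}

\section{Introduction}

An inviscid ideal gas in $\R^d$, $d\ge1$, in which heat is carried only by convection, obeys
\begin{equation}\label{E:EULER}
\partial_t\rho+\operatorname{div}(\rho\mathbf u)=0,\qquad
\rho(\partial_t+\mathbf u\cdot\nabla)\mathbf u+\nabla(\rho T)=0,\qquad
\alpha(\partial_t+\mathbf u\cdot\nabla)T+T\operatorname{div}\mathbf u=0 .
\end{equation}
Here $\rho$, $\mathbf u$, $T$ are the density, velocity and temperature, $\alpha>0$ is the heat capacity, and $\gamma=1+1/\alpha$ is the adiabatic exponent. A \emph{classical solution} is a $C^1$ solution with $\rho,T>0$. No condition at spatial infinity is imposed.

Dyson \cite{Dyson} found global solutions of \eqref{E:EULER} with Gaussian density and spatially constant temperature. The goal of this article is to determine which of them are stable, and how fast a perturbation has to decay at infinity.

\subsection{Existence Theories for Expanding Gases}

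Away from vacuum, local smooth solutions are provided by the theory of symmetric hyperbolic systems \cite{Kato}, and Sideris \cite{Sid85} showed that they can break down. Expansion can prevent this. Serre \cite{Serre97} and Grassin \cite{Grassin} obtained global solutions with small sound speed and expansive velocity. Sideris \cite{Sid17} constructed affine motions with a physical vacuum boundary. Their stability is due to Had\v zi\'c--Jang \cite{HJ} and Shkoller--Sideris \cite{SS}, and to Rickard--Had\v zi\'c--Jang \cite{RHJ} for variable entropy. In these works the sound speed vanishes together with the density.

For Dyson's solutions the density vanishes at infinity while the sound speed does not. The closest earlier result, and the only stability theorem for these solutions known to us, is that of Rickard \cite{Rickard}. For $d=3$ and backgrounds expanding linearly in all directions, he proved global existence for perturbations that are small in $H^N$, $N\ge4$, and \emph{supported in the unit ball}. The support condition is used, through finite propagation, to bound the coefficients that arise from the logarithmic gradient of the Gaussian.

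\subsection{Dyson's Isothermal Affine Motion}

Let $w(y)=e^{-|y|^2/2}$. Given $\overline T>0$ and $d\times d$ matrices $A(0),A'(0)$ with $\det A(0)>0$, let $A$ solve
\begin{equation}\label{E:ODE}
A''=T_AA^{-\top},\qquad T_A(t)=\overline T\Big(\frac{\det A(0)}{\det A(t)}\Big)^{1/\alpha}.
\end{equation}
The solution is global because $\frac12|A'|^2+\alpha T_A$ is conserved. The associated \emph{Dyson solution} is
\[
\rho_A=\frac{w(A^{-1}x)}{\det A},\qquad \mathbf u_A=A'A^{-1}x,\qquad T_A .
\]
The expansion hypothesis of \cite{Rickard} is
\begin{equation}\label{E:E}
\det A(t)\sim(1+t)^d,\qquad t\ge0. \tag{E}
\end{equation}
For $d=3$ it always holds if $\gamma<2$, and it fails for some solutions if $\gamma>2$ \cite{Sid17}. We assume \eqref{E:E} only where stated.

\section{Formulation and Main Results}

\subsection{Comoving Coordinates}

Put $x=A(t)y$ and define the perturbation $U=(Z,r,\theta)(t,y)$ by
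\[
\mathbf u=\mathbf u_A+\sqrt{T_A}\,Z,\qquad \rho=\rho_Ae^{r},\qquad T=T_Ae^{\theta}.
\]
Introduce
\[
B=\sqrt{T_A}\,A^{-\top},\quad \Gamma=A'A^{-1}+\frac{T_A'}{2T_A}I,\quad
\nabla_B=B\nabla_y,\quad g=By,\quad D_t=\partial_t+Z\cdot\nabla_B .
\]
By \eqref{E:ODE} and the chain rule, \eqref{E:EULER} is equivalent to
\begin{equation}\label{E:U}
\begin{aligned}
D_tZ+\Gamma Z+e^\theta\nabla_B(r+\theta)&=(e^\theta-1)g,\\
D_tr+\nabla_B\cdot Z&=g\cdot Z,\\
\alpha D_t\theta+\nabla_B\cdot Z&=0 .
\end{aligned}
\end{equation}
We write $U_0=U(0,\cdot)$. The unbounded coefficient $g$ comes from $\nabla_Bw=-wg$.

\subsection{Notation}

We write $\BB(y,\varrho)$ for an open ball, $\langle y\rangle=(1+|y|^2)^{1/2}$, and $\|B\|$ for the operator norm. Set
\[
c=\sqrt\gamma,\qquad \kappa=\frac d{2\alpha},\qquad \nu=\min(\kappa,1),\qquad
m=\frac{|\kappa-1|}{2\kappa},\qquad \Lambda(t)=(1+t)^{\kappa-\nu},\qquad \tau(t)=c\int_0^t\|B\| .
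\]
Unless we say otherwise, implicit constants depend only on $d$, $\alpha$, the Dyson solution, the Sobolev indices and the weight. Under \eqref{E:E}, Lemma \ref{L:TIME} gives
\begin{equation}\label{E:TIME}
|B(t)\xi|\sim(1+t)^{-1-\kappa}|\xi|,\qquad
\Gamma(t)=\frac{1-\kappa}{1+t}I+O\big((1+t)^{-1-\nu}\big).
\end{equation}
In particular $\tau_\infty:=\tau(\infty)<\infty$ and $\|B\|\Lambda\sim(1+t)^{-1-\nu}$.

\subsection{Weights and High-order Quantities}

A \emph{weight} is a positive function $W$ on $\R^d$ such that $\log W$ is Lipschitz. Fix $0\le\chi_0\in C_c^\infty(\BB(0,1))$ equal to $1$ on $\BB(0,\frac34)$. The norms of $H^s_W$ and $H^s_{W,\ul}$ are, respectively, the $L^2$ norm and the $L^\infty$ norm of
\[
z\longmapsto W(z)\,\|\chi_0(\cdot-z)U\|_{H^s}.
\]
By a covering argument, any other nonzero cutoff gives equivalent norms, and $H^s_W\subset H^s_{W,\ul}$. For $W=1$ these are $H^s$ and the uniformly local space $H^s_{\ul}$. For integer $s$ the norm of $H^s_W$ is equivalent to $\sum_{|\beta|\le s}\|W\partial^\beta U\|_{L^2}$. If $\supp U\subset\BB(y_0,1)$, then $\|U\|_{H^s_W}\sim W(y_0)\|U\|_{H^s}$.

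Under \eqref{E:E} we define
\begin{equation}\label{E:WSTAR}
h_t(y)=\frac12\int_0^t\sqrt{\gamma T_A(t')}\,|A(t')^{-\top}y|\,dt',\qquad h=h_\infty,\qquad
W_*(y)=\langle y\rangle^{-m}e^{h(y)} .
\end{equation}
By \eqref{E:TIME}, $h$ is a norm on $\R^d$, so $W_*$ is a weight.

We call a Dyson solution \emph{stable in $H^s_W$} if for every $\varepsilon'>0$ there is $\varepsilon>0$ such that each $U_0\in C_c^\infty$ with $\|U_0\|_{H^s_W}\le\varepsilon$ generates a global classical solution with
\[
\sup_{t\ge0}\Lambda(t)^{-1}\|U(t)\|_{H^s}\le\varepsilon' .
\]
Note that $\Lambda\equiv1$ for $\gamma\le1+\frac2d$. For larger $\gamma$ this factor plays the role of the decaying time weight on the top order terms in \cite{Rickard}.

\subsection{Main Theorems}

\begin{theorem}\label{T:MAIN}
Let $d\ge1$ and $\alpha>0$. Fix any Dyson solution and any weight $W$.
\begin{enumerate}
\item[(I)] The following are equivalent.
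\begin{enumerate}
\item[(a)] There are $s>\frac d2+1$ and $\varepsilon>0$ such that every $U_0\in C_c^\infty$ with $\|U_0\|_{H^s_W}\le\varepsilon$ generates a global classical solution.
\item[(b)] Condition \eqref{E:E} holds and $W\gtrsim\langle y\rangle^{-n}e^{h}$ for some $n$.
\end{enumerate}
\item[(II)] For each $s>\frac d2+1$, the Dyson solution is stable in $H^s_W$ if and only if \eqref{E:E} holds and $W\gtrsim W_*$.
\end{enumerate}
\end{theorem}

We use $C_c^\infty$ data in this statement because that makes the necessity assertions stronger. Sufficiency needs no condition on the support, and smallness is needed only in the uniformly local norm.

\begin{theorem}[Global existence]\label{T:GLOBAL}
Assume \eqref{E:E}. Let $n\ge0$ be an integer, $s>\frac d2+1+n$ and $W=\langle y\rangle^{-n}W_*$. There are $\varepsilon_0,C>0$ such that, if $\varepsilon:=\|U_0\|_{H^s_{W,\ul}}\le\varepsilon_0$, then \eqref{E:U} has a unique global classical solution. It lies in $C([0,\infty);H^s_{\rm loc})$ and satisfies, for all $t\ge0$,
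\begin{equation}\label{E:GLOBAL}
\|U(t)\|_{H^{s-n}_{\ul}}\le C\varepsilon\Lambda(t),\qquad
\|\theta(t)\|_{L^\infty}\le C\varepsilon,\qquad
\|U(t)\|_{H^{s-n}}\le C\Lambda(t)\|U_0\|_{H^s_W}.
\end{equation}
\end{theorem}

Without exponential decay, even local existence fails.

\begin{theorem}[Instantaneous breakdown]\label{T:INSTANT}
Assume \eqref{E:E} and let $W$ be a weight such that $\liminf_{|y|\to\infty}|y|^{-1}\log W(y)\le0$. For all $s_0,\varepsilon>0$ there is $U_0=(Z_0,0,0)\in\bigcap_sH^s_W$ with $\|U_0\|_{H^{s_0}_W}\le\varepsilon$ for which \eqref{E:U} has no classical solution on $[0,t_1]\times\R^d$, for any $t_1>0$.
\end{theorem}

\begin{remark}\rm
For the monatomic gas with $d=3$, $\alpha=\frac32$, $\overline T=1$ and $A(t)=\sqrt{1+t^2}\,I$, one finds
\[
W_*(y)=\exp\Big(\tfrac\pi4\sqrt{\tfrac53}\,|y|\Big).
\]
So for $W=e^{a|y|}$ and any $s>\frac52$, all small data in $H^s_W$ are global if and only if $a\ge\frac\pi4\sqrt{5/3}$.
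\end{remark}

\begin{remark}\rm
The Lagrangian data of \cite{Rickard} correspond to $U_0$ supported in the unit ball and small in $H^N$, $N\ge4$. Theorem \ref{T:GLOBAL} with $n=0$ covers them and needs only $s>\frac52$. It gives
\[
\|(\mathbf u-\mathbf u_A)(t,A(t)\,\cdot)\|_{H^s}\lesssim(1+t)^{-\nu}\|U_0\|_{H^s_{W_*}},
\]
whereas \cite{Rickard} gives every rate strictly below $\nu$. We neither assume nor estimate the additional derivative of the vorticity that is carried in \cite{Rickard}.
\end{remark}

\begin{remark}\rm
Part (I) allows $s$ to depend on $n$. For a fixed $s$ we do not determine the largest $n$ for which the weight $\langle y\rangle^{-n}W_*$ ensures global existence. Our proofs show that every integer $0\le n<s-\frac d2-1$ is allowed and that no $n>Ks$ is, with $K$ as in Proposition \ref{P:BLOWUP}.
\end{remark}

The weight has a simple origin. Classically, the amplitude of a sound wave in a stratified gas grows like the inverse square root of the density \cite{Lamb}. A wave that leaves $y_0$ outwards travels only a bounded distance in $y$, but over that distance $w^{-1/2}$ grows by about $e^{h(y_0)}$. The power $\langle y_0\rangle^{-m}$ records the effect of the expansion during this amplification.

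For sufficiency we localize near $y_0$ and use a time-weighted Eulerian energy, as in \cite{Serre97,Grassin}, keeping the exact top eigenvalue of the zeroth order terms. The endpoint closes because the worst nonlinear term is controlled by $\int_0^\infty e^{-H/2}\,dH$, where $H=h(y_0)-h_t(y_0)$. A second energy trades derivatives for powers of $|y_0|$.

For necessity we combine the relative entropy \cite{Dafermos} with a geometric optics solution \cite{Lax} of the adjoint system. Using convexity at the leading edge of a wave to rule out $C^1$ solutions is due to Sideris \cite{Sid85}. For exponential test functions in this role see \cite{YZ,JZ}. In our setting the entropy perturbation has no sign, and the estimates must stay accurate while the wave is amplified exponentially. We achieve this with a bounded function of the entropy, chosen so that the nonlinear flux is nonnegative for \emph{all} states (Lemma \ref{L:FLUX}).

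Section \ref{S:FP} treats finite propagation and the necessity of \eqref{E:E}. Theorem \ref{T:GLOBAL} is proved in Sections \ref{S:ENERGY} and \ref{S:GLOBAL}. Section \ref{S:WAVES} contains the lower bounds, and Section \ref{S:END} completes the proofs.

\section{Finite Propagation}\label{S:FP}

\begin{lemma}\label{L:FP}
Let $U=(Z,r,\theta)$ and $\widehat U$ be classical solutions on $[0,t_1]\times\R^d$.
\begin{enumerate}
\item[(i)] Let $v(t)$ be continuous with $v\ge\|B\|(|Z|+ce^{\theta/2})$ everywhere. If $U_0=\widehat U_0$ near the closed ball with center $y$ and radius $\int_0^tv$, then $U(t,y)=\widehat U(t,y)$. In particular, $\supp\widehat U(t)$ lies within distance $\tau(t)$ of $\supp\widehat U_0$.
\item[(ii)] If $|\omega|=1$ and $\supp\widehat U_0$ is a compact subset of $\{\omega\cdot y\le a\}$, then
\[
\supp\widehat U(t)\subset\Big\{\omega\cdot y\le a+c\int_0^t|B\omega|\Big\}.
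\]
\end{enumerate}
\end{lemma}

\begin{proof}
The difference $\dot U=\widehat U-U$ solves the linear system whose principal part is that of \eqref{E:U} evaluated at $U$, with a right hand side that is $O(|\dot U|)$ on compact sets. Hence $\mathfrak e=\frac12(e^{-\theta}|\dot Z|^2+\dot r^2+\alpha\dot\theta^2)$ satisfies, on each compact set and with a constant depending on that set and the two solutions,
\[
\partial_t\mathfrak e+\nabla_B\cdot\big(\mathfrak eZ+(\dot r+\dot\theta)\dot Z\big)\le C\mathfrak e .
\]
Since $|\dot r+\dot\theta|\le c(\dot r^2+\alpha\dot\theta^2)^{1/2}$, the flux in a unit direction $\omega$ is at most $|B\omega|(|Z|+ce^{\theta/2})\mathfrak e$ in absolute value. Integrating over balls that shrink with speed $v$ and applying Gronwall's inequality gives (i). The support statement is the case $U=0$. For (ii), take $U=0$ and integrate over the complement of the stated half space, which is allowed because $\widehat U$ has compact support.
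\end{proof}

We now compare the propagation speed with the motion of the center of mass. Related comparisons of moments with supports appear in \cite{Sid85,Serre15}.

\begin{proposition}\label{P:DEG}
Suppose that \eqref{E:E} fails. Then there is a hyperplane through the origin of $\R^d$ that contains the total momentum $\int\rho\mathbf u\,dx$ of every global classical solution with compactly supported $U_0$.
\end{proposition}

\begin{proof}
In this proof constants may depend on the solutions. By Lemma \ref{L:FP}, such a solution equals the Dyson solution for $|y|\ge C+\tau(t)$. Thus its mass and its momentum $P$ are conserved, and $\int\rho x\,dx=Y+tP$ for a constant vector $Y$. Since $\int wy\,dy=0$,
\[
|A^{-1}(Y+tP)|=\Big|\int(we^r-w)\,y\,dy\Big|\lesssim1+\tau(t).
\]
Suppose that $d$ such solutions have linearly independent momenta. Taking the corresponding vectors as columns gives $\|A^{-1}(\mathsf Y+t\mathsf P)\|\lesssim1+\tau(t)$ with $\mathsf P$ invertible. For large $t$ we have $\|(\mathsf Y+t\mathsf P)^{-1}\|\lesssim(1+t)^{-1}$. Moreover $\sqrt{T_A}\lesssim(1+t)^{-\nu}$ by Lemma \ref{L:TIME}(a). So $\phi(t)=(1+t)\|A^{-1}(t)\|$ satisfies
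\[
\phi(t)\lesssim1+\tau(t)\lesssim1+\int_0^t(1+t')^{-1-\nu}\phi(t')\,dt' .
\]
By Gronwall's inequality $\phi$ is bounded, so $\det A\gtrsim(1+t)^d$. As $|A|\lesssim1+t$, this gives \eqref{E:E}, a contradiction.
\end{proof}

From here to the end of Section \ref{S:WAVES} we assume \eqref{E:E}.

\section{High Order Energy Estimates}\label{S:ENERGY}

Fix $\varrho>0$, an integer $n\ge0$ and $s>\frac d2+1+n$. Let $U_0\in H^s$ be supported in $\BB(y_0,\varrho)$. Constants may depend on $\varrho$ but never on $y_0$. Put $R=|y_0|$ and
\[
g_0=By_0,\qquad b=\frac c2|g_0|,\qquad H(t)=\int_t^\infty b=h(y_0)-h_t(y_0),\qquad \delta=\frac{|1-\kappa|}{2(1+t)},
\]
\[
\Omega(t)=\exp\int_t^\infty\big(\sqrt{b^2+\delta^2}-\delta\big)\,dt' .
\]

\begin{lemma}\label{L:OMEGA}
Uniformly in $t$ and $y_0$, $\Omega\sim(1+H)^{-m}e^H$. In particular $\Omega(0)\sim W_*(y_0)$.
\end{lemma}

\begin{proof}
By \eqref{E:TIME}, $b\sim R(1+t)^{-1-\kappa}$ and $H\sim R(1+t)^{-\kappa}$. Define $t_*$ by $1+t_*=\max(1+t,R^{1/\kappa})$, so that $H(t_*)\lesssim1$. On $[t_*,\infty)$ the integrand lies between $0$ and $b$. If $t_*>t$, then on $[t,t_*]$
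\[
0\le\sqrt{b^2+\delta^2}-b\le\frac{\delta^2}{2b}\lesssim R^{-1}(1+t')^{\kappa-1},
\]
and the integral of the right side is $O(1)$. Hence
\[
\log\Omega(t)=H(t)-\int_t^{t_*}\delta+O(1)=H(t)-m\log\max\big(1,R(1+t)^{-\kappa}\big)+O(1).\qedhere
\]
\end{proof}

\noindent\textbf{Local well-posedness.} Choose $\zeta\in C_c^\infty(\R^d;\R^d)$ with $\zeta(z)=z$ for $|z|\le\varrho+\tau_\infty+1$, and replace $g$ in \eqref{E:U} by $g_0+B\zeta(y-y_0)$. The new system is symmetrizable hyperbolic with bounded coefficients. It has a solution in $C([0,t^*);H^s)\cap C^1([0,t^*);H^{s-1})$, which continues as long as its $H^s$ norm stays bounded \cite{Kato}. The proof of Lemma \ref{L:FP} applies to it unchanged. So the solution vanishes for $|y-y_0|\ge\varrho+\tau_\infty$, and it solves \eqref{E:U} itself.

With $J=(1-\Delta)^{1/2}$, define
\begin{align*}
\mathcal E^2&=\int e^{-\theta}|J^sZ|^2+|J^sr|^2+\alpha|J^s\theta|^2\,dy,\\
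\mathcal N^2&=\int |J^{s-n}r|^2+8^2|J^{s-n}Z|^2+8^4|J^{s-n}\theta|^2\,dy,\\
q&=(1+t)^{-1-\nu}+\|B\|\,\|\nabla U\|_{L^\infty}+b\,\|\theta\|_{L^\infty}.
\end{align*}

\begin{proposition}\label{P:ENERGY}
As long as $\|\theta\|_{L^\infty}\le1$,
\begin{equation}\label{E:TOP}
\mathcal E'\le\Big(\frac{\Lambda'}\Lambda-\frac{\Omega'}\Omega+Cq\Big)\mathcal E .
\end{equation}
If in addition $n\ge1$ and $R\ge1$, then
\begin{equation}\label{E:LOW}
\mathcal N'\le\Big(\frac{\Lambda'}\Lambda+\frac b2+Cq\Big)\mathcal N+CbR^{-n}\mathcal E .
\end{equation}
\end{proposition}

\begin{proof}
As usual, the inequalities are understood in integrated form and justified by mollification. Let $k\in\{s,s-n\}$. We use the commutator estimate \cite{KP}
\[
\|[J^k,u]v\|_{L^2}\lesssim\|\nabla u\|_{L^\infty}\|v\|_{H^{k-1}}+\|u\|_{H^k}\|v\|_{L^\infty},
\]
and the Moser estimates $\|e^\theta-1\|_{H^k}\lesssim\|\theta\|_{H^k}$ and $\|e^\theta-1-\theta\|_{H^k}\lesssim\|\theta\|_{L^\infty}\|\theta\|_{H^k}$. Together with \eqref{E:TIME} they show that $\tilde U=J^kU$ satisfies
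\begin{equation}\label{E:COMM}
\begin{aligned}
D_t\tilde Z+\tfrac{1-\kappa}{1+t}\tilde Z+e^\theta\nabla_B(\tilde r+\tilde\theta)&=\tilde\theta g_0+\mathcal R_1,\\
D_t\tilde r+\nabla_B\cdot\tilde Z&=g_0\cdot\tilde Z+\mathcal R_2,\\
\alpha D_t\tilde\theta+\nabla_B\cdot\tilde Z&=\mathcal R_3,
\end{aligned}
\qquad \|\mathcal R_i\|_{L^2}\lesssim q\|U\|_{H^k}.
\end{equation}
The terms containing $B\zeta(y-y_0)$ are part of the remainders, since $\|B\|\lesssim(1+t)^{-1-\nu}$.

\emph{Proof of} \eqref{E:TOP}. Take $k=s$, multiply \eqref{E:COMM} by $(e^{-\theta}\tilde Z,\tilde r,\tilde\theta)$ and integrate. The acoustic terms add up to the divergence $\nabla_B\cdot((\tilde r+\tilde\theta)\tilde Z)$. The transport terms leave an error $O(q\mathcal E^2)$, because $|\nabla_B\cdot Z|+|D_t\theta|\lesssim q$. Put $p_1=e^{-\theta/2}|\tilde Z|$ and $p_2=(\tilde r^2+\alpha\tilde\theta^2)^{1/2}$. Since $|\tilde r+\tilde\theta|\le cp_2$ and $c|g_0|=2b$, the zeroth order terms obey
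\[
-\frac{1-\kappa}{1+t}p_1^2+(e^{-\theta}\tilde\theta+\tilde r)\,g_0\cdot\tilde Z
\le-\frac{1-\kappa}{1+t}p_1^2+2bp_1p_2+Cb|\theta||\tilde U|^2 .
\]
The largest eigenvalue of the quadratic form in $(p_1,p_2)$ on the right is
\[
\frac{\kappa-1}{2(1+t)}+\sqrt{b^2+\delta^2}=\frac{\Lambda'}\Lambda-\frac{\Omega'}\Omega .
\]
This proves \eqref{E:TOP}.

\emph{Proof of} \eqref{E:LOW}. Take $k=s-n$ and multiply \eqref{E:COMM} by $(8^2\tilde Z,\tilde r,8^4\tilde\theta/\alpha)$. This time we treat the acoustic terms as sources. The terms with $g_0$ contribute at most
\[
\frac{|g_0|}8\,\big(8\|\tilde Z\|_{L^2}\big)\big(\|\tilde r\|_{L^2}+8^2\|\tilde\theta\|_{L^2}\big)\le\frac b4\mathcal N^2 .
\]
Therefore
\[
\mathcal N'\le\Big(\frac{\Lambda'}\Lambda+\frac b4+Cq\Big)\mathcal N+C\|B\|\,\|U\|_{H^{k+1}} .
\]
By \eqref{E:TIME}, $\|B\|\lesssim b/R$. Splitting frequencies at $\epsilon R$ gives
\[
\|U\|_{H^{k+1}}\le\epsilon R\|U\|_{H^k}+(\epsilon R)^{1-n}\|U\|_{H^s}.
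\]
A small fixed $\epsilon$ yields \eqref{E:LOW}.
\end{proof}

\section{Energy Inequality and Proof of Global Existence}\label{S:GLOBAL}

\begin{proposition}\label{P:LOCALIZED}
In the setting of Section \ref{S:ENERGY} there is $\varepsilon_1>0$, independent of $y_0$, such that if $\varepsilon:=\langle y_0\rangle^{-n}W_*(y_0)\|U_0\|_{H^s}\le\varepsilon_1$, then the solution is global and
\begin{equation}\label{E:LOCALIZED}
\Lambda(t)^{-1}\|U(t)\|_{H^{s-n}}+\|\theta(t)\|_{L^\infty}\lesssim\varepsilon e^{-H(t)/2}.
\end{equation}
\end{proposition}

\begin{proof}
Since $H(0)=h(y_0)\sim R$, we have
\begin{equation}\label{E:DATA}
e^{H(0)/2}\|U_0\|_{H^s}=\varepsilon\langle y_0\rangle^{n+m}e^{-h(y_0)/2}\lesssim\varepsilon .
\end{equation}
Consider the maximal time interval on which
\begin{equation}\label{E:BOOT}
\|\theta(t)\|_{L^\infty}\le1,\qquad\int_0^t\big(\|B\|\,\|\nabla U\|_{L^\infty}+b\|\theta\|_{L^\infty}\big)\,dt'\le1 .
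\end{equation}
There $\int_0^tq\lesssim1$, so \eqref{E:TOP} and Lemma \ref{L:OMEGA} give
\begin{equation}\label{E:TOPBOUND}
\mathcal E(t)\lesssim\varepsilon\langle y_0\rangle^n\Lambda(t)/\Omega(t).
\end{equation}
If $n=0$ or $R<1$, this implies the first bound in \eqref{E:LOCALIZED}. Otherwise we insert it in \eqref{E:LOW} and use $H'=-b$ and \eqref{E:DATA}:
\[
\frac{e^{H/2}\mathcal N}\Lambda(t)\lesssim\varepsilon+\varepsilon\int_0^t\frac{be^{H/2}}\Omega\,dt'
\lesssim\varepsilon+\varepsilon\int_0^\infty(1+H)^me^{-H/2}\,dH\lesssim\varepsilon .
\]
So the first bound holds in all cases. As $s-n>\frac d2+1$, it implies
\[
\|B\|\,\|\nabla U\|_{L^\infty}\lesssim\varepsilon(1+t)^{-1-\nu}e^{-H(t)/2}.
\]
We integrate $\alpha D_t\theta=-\nabla_B\cdot Z$ along particle paths. Using \eqref{E:DATA} and the fact that $H$ is nonincreasing, we obtain the second bound in \eqref{E:LOCALIZED}. Finally
\[
\int_0^tb\|\theta\|_{L^\infty}\lesssim\varepsilon\int_0^\infty e^{-H/2}\,dH\lesssim\varepsilon .
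\]
Both quantities in \eqref{E:BOOT} are thus $O(\varepsilon)$. For small $\varepsilon_1$, continuity shows that \eqref{E:BOOT} holds on the whole interval of existence, and \eqref{E:TOPBOUND} shows that this interval is $[0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:GLOBAL}]
Let $v=\|B\|(\Lambda+2c)$ and $\tau_1=\int_0^\infty v<\infty$. Take $\varrho=\tau_1+3$ and $\chi\in C_c^\infty(\BB(0,\varrho))$ equal to $1$ on $\BB(0,\tau_1+2)$. For $z\in\R^d$,
\[
\varepsilon(z):=W(z)\|\chi(\cdot-z)U_0\|_{H^s}\lesssim\varepsilon .
\]
If $\varepsilon_0$ is small, Proposition \ref{P:LOCALIZED} gives a global solution $U^z$ with data $\chi(\cdot-z)U_0$, and $|Z^z|\le\Lambda$, $|\theta^z|\le1$.

If $y\in\BB(z,1)\cap\BB(z',1)$, the data of $U^z$ and $U^{z'}$ agree on $\BB(y,\tau_1+1)$. By Lemma \ref{L:FP}, $U^z(t,y)=U^{z'}(t,y)$ for all $t$. Setting $U=U^z$ on $[0,\infty)\times\BB(z,1)$ therefore defines a global classical solution with data $U_0$. It is unique by Lemma \ref{L:FP}. By \eqref{E:LOCALIZED}, $|\theta|\lesssim\varepsilon$ and
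\[
\|\chi_0(\cdot-z)U(t)\|_{H^{s-n}}\lesssim\Lambda(t)\,\varepsilon(z).
\]
Taking the $L^\infty$ and $L^2$ norms in $z$ gives \eqref{E:GLOBAL}.
\end{proof}

\section{Amplification and Breakdown of Sound Waves}\label{S:WAVES}

In this section $U$ is any classical solution with $\supp U_0\subset\BB(y_0,1)$, where $y_0=R\omega$, $|\omega|=1$ and $R\ge2$. No smallness is assumed. By Lemma \ref{L:FP}, $\supp U(t)\subset\BB(y_0,1+\tau_\infty)$.

\subsection{Conservation Laws}

With $f=we^r$ and $j=fZ$, the system \eqref{E:U} gives
\begin{equation}\label{E:CONS}
\partial_tf+\nabla_B\cdot j=0,\qquad
\partial_tj+\nabla_B\cdot(j\otimes Z)+\nabla_B(fe^\theta-w)+\Gamma j+(f-w)g=0 .
\end{equation}
Define the relative entropy by
\[
S=e^r\Big(\frac{|Z|^2}2+\alpha(e^\theta-1-\theta)\Big)+re^r-e^r+1\ge0,\qquad \mathcal S(t)=\int wS\,dy .
\]
From \eqref{E:U},
\[
fD_t\Big(\frac{|Z|^2}2+\alpha(e^\theta-1-\theta)+r\Big)=-fZ\cdot\Gamma Z-\nabla_B\cdot(fe^\theta Z).
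\]
Since $\int(f-w)\,dy$ is conserved, $\mathcal S'=-\int fZ\cdot\Gamma Z\,dy$. Hence, by \eqref{E:TIME},
\begin{equation}\label{E:ENTROPY}
\mathcal S(t)\lesssim\Lambda(t)^2\mathcal S(0).
\end{equation}

The entropy perturbation satisfies $D_t(\theta-(\gamma-1)r)=-(\gamma-1)g\cdot Z$. We set
\[
\sigma=\tanh\frac{\theta-(\gamma-1)r}{2\gamma},\qquad\text{so that}\qquad
D_t\sigma=-\frac{\gamma-1}{2\gamma}(1-\sigma^2)\,g\cdot Z,
\]
and introduce
\[
X=(X_0,j,X_*)=\big(c(f-w+2f\sigma),\ j,\ f\sigma\big),\qquad \mathcal P=fe^\theta-w-cX_0 .
\]
Then \eqref{E:CONS} and the equation for $\sigma$ become
\begin{equation}\label{E:X}
\partial_tX+\mathsf A(\nabla_B)X+\mathsf CX+\sum_i(\nabla_B)_i\mathcal F_i=\mathcal G,
\end{equation}
where, for $\xi\in\R^d$,
\begin{align*}
\mathsf A(\xi)X&=c\,(\xi\cdot j,\ X_0\xi,\ 0),\\
\mathsf CX&=\Big(\tfrac{\gamma-1}c\,g\cdot j,\ \ \Gamma j+\big(\tfrac1cX_0-2X_*\big)g,\ \ \tfrac{\gamma-1}{2\gamma}\,g\cdot j\Big),\\
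\sum_i\xi_i\mathcal F_i&=\big(2c\sigma\,\xi\cdot j,\ \ (\xi\cdot Z)j+\mathcal P\xi,\ \ \sigma\,\xi\cdot j\big),\\
\mathcal G&=\sigma^2(g\cdot j)\Big(\tfrac{\gamma-1}c,\ 0,\ \tfrac{\gamma-1}{2\gamma}\Big).
\end{align*}
For a unit vector $\ee$, the symmetric matrix $\mathsf A(\ee)$ has eigenvalues $c,-c,0$. The eigenvalue $c$ is simple, with eigenvector $\ell=(1,\ee,0)$.

\begin{lemma}\label{L:FLUX}
Let $|\ee|=1$ and $Q=\ell\cdot\sum_i\ee_i\mathcal F_i$. For all values of $(Z,r,\theta)$,
\begin{gather}
|X|\lesssim w(\sqrt S+S),\qquad |\mathcal F_i|\lesssim wS,\qquad|\mathcal G|\lesssim|g|\,wS,\label{E:POINT}\\
Q\ge0,\qquad(\ell\cdot X)^2\lesssim w(1+S)\,Q.\label{E:POS}
\end{gather}
\end{lemma}

\begin{proof}
Write $a=e^r$. If $|r|+|\theta|\le1$, then $S\sim|U|^2$. Otherwise $S\gtrsim1+a+ae^\theta$. Indeed, if $|r|\ge\frac12$ then $ra-a+1\gtrsim1+a$, while if $|r|<\frac12\le|\theta|$ then $a(e^\theta-1-\theta)\gtrsim1+a$. The term $ae^\theta$ is then controlled through $e^\theta\lesssim1+(e^\theta-1-\theta)$.

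The function $\mathcal P/w=ae^\theta-1-\gamma(a-1+2a\sigma)$ vanishes to second order at $r=\theta=0$ and is $O(1+a+ae^\theta)$. Consequently
\[
|\mathcal P|/w+a\sigma^2+a|Z|^2\lesssim S,\qquad |a-1|\lesssim\sqrt S+S,\qquad a+ae^\theta\lesssim1+S .
\]
With $|\sigma|\le1$ these give \eqref{E:POINT}.

Let $z=e^{(r+\theta)/\gamma}$. Then $ae^\theta=z^\gamma$ and $\sigma=(z-a)/(z+a)$, so $a(1+\sigma)=z(1-\sigma)$. Completing the square in $Q/w=a(\ee\cdot Z)^2+2ca\sigma\,\ee\cdot Z+\mathcal P/w$, we find
\begin{align*}
Q/w&=a(\ee\cdot Z+c\sigma)^2+z^\gamma+\gamma-1-\gamma a(1+\sigma)^2\\
&=a(\ee\cdot Z+c\sigma)^2+\big(z^\gamma-1-\gamma(z-1)\big)+\gamma z\sigma^2\ \ge\ 0 .
\end{align*}
In the same way
\[
\ell\cdot X/w=a(\ee\cdot Z+c\sigma)+c(z-1)-cz\sigma .
\]
For $z>0$ we have $(z-1)^2\lesssim(1+z)(z^\gamma-1-\gamma(z-1))$. Thus $(\ell\cdot X/w)^2\lesssim(1+a+z)Q/w$. As $z\le1+ae^\theta$, \eqref{E:POS} follows.
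\end{proof}

\subsection{An Adjoint Wave}

From now on let
\[
\ee(t)=\frac{B\omega}{|B\omega|},\qquad
\varphi(t,y)=\omega\cdot(y-y_0)-c\int_0^t|B\omega|,\qquad
M(t)=\exp\Big(\frac12\int_0^t\ee\cdot\Gamma\ee\Big).
\]
By \eqref{E:TIME}, $M\sim(1+t)^{(1-\kappa)/2}$. Expanding $|y|^2$ around $y_0$ gives
\begin{equation}\label{E:GAUSS}
w(y)=\overline w(t)\,e^{-R\varphi(t,y)}\,w(y-y_0),\qquad\overline w(t):=w(y_0)e^{-2h_t(y_0)} .
\end{equation}
For $\lambda\in\mathbb C$ define
\[
F(t)=M\int e^{\lambda\varphi}w^{-1/2}\,\ell\cdot X\,dy,\qquad
G(t)=\lambda M|B\omega|\int e^{\lambda\varphi}w^{-1/2}\,Q\,dy .
\]
In expressions $R^C$ the exponent may change from line to line, and it depends only on $d$, $\alpha$ and the Dyson solution. Since $R\ge2$, such powers absorb constant factors.

\begin{lemma}\label{L:ADJOINT}
If $|\lambda|\ge1$ and $U$ exists up to a time $t\le R^{1/\kappa}$, then
\[
\Big|F(t)-F(0)-\int_0^tG\Big|\le R^C\sup_{[0,t]}\int|e^{\lambda\varphi}|\,w^{1/2}\big(|\lambda|^{-1}\sqrt S+S\big)\,dy .
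\]
\end{lemma}

\begin{proof}
For smooth $\Phi$, put $\mathcal L\Phi=\partial_t\Phi+\mathsf A(\nabla_B)\Phi-\mathsf C^\top\Phi$. By \eqref{E:X},
\begin{equation}\label{E:DUAL}
\frac d{dt}\int\Phi\cdot X\,dy=\int\mathcal L\Phi\cdot X+\sum_i(\nabla_B)_i\Phi\cdot\mathcal F_i+\Phi\cdot\mathcal G\,dy .
\end{equation}
For $\Phi=Mw^{-1/2}e^{\lambda\varphi}\Psi$ we compute
\[
\mathcal L\Phi=Mw^{-1/2}e^{\lambda\varphi}\big[\lambda|B\omega|(\mathsf A(\ee)-c)\Psi+\mathcal M\Psi\big],\qquad
\mathcal M:=\mathcal L+\tfrac12\mathsf A(g)+\tfrac12\ee\cdot\Gamma\ee .
\]
We have $|\ell|^2=2$, $\ell\cdot\partial_t\ell=0$, $\ell\cdot\mathsf A(g)\ell=2c\,g\cdot\ee$ and $\ell\cdot\mathsf C\ell=c\,g\cdot\ee+\ee\cdot\Gamma\ee$. Hence $\ell\cdot\mathcal M\ell=0$, and there is a unique $\ell_1(t,y)\perp\ell$ with
\[
|B\omega|(\mathsf A(\ee)-c)\ell_1=-\mathcal M\ell .
\]
With $\Psi=\ell+\lambda^{-1}\ell_1$ we get $\mathcal L\Phi=\lambda^{-1}Mw^{-1/2}e^{\lambda\varphi}\mathcal M\ell_1$.

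The vector $\ell_1$ is affine in $y$. By Lemma \ref{L:TIME}(b), the matrices $B,B',B'',\Gamma,\Gamma'$ are bounded and $|B\omega|^{-1}\lesssim(1+t)^{1+\kappa}$. So for $t\le R^{1/\kappa}$ and $|y-y_0|\le1+\tau_\infty$,
\[
M+M^{-1}+|B\omega|^{-1}+|g|+|\ell_1|+|\nabla\ell_1|+|\mathcal M\ell_1|\le R^C .
\]
In particular $(\nabla_B)_i\Phi=Mw^{-1/2}e^{\lambda\varphi}\big(\lambda|B\omega|\ee_i\ell+O(R^C)\big)$, and the leading term contributes $G$ to \eqref{E:DUAL}. Integrate \eqref{E:DUAL} in time. All the other terms, including the contribution of $\lambda^{-1}\ell_1$ to $\int\Phi\cdot X$, are bounded as claimed by \eqref{E:POINT}.
\end{proof}

\subsection{Amplification}

\begin{proposition}\label{P:AMP}
Let $s>\frac d2+1$. If the Dyson solution is stable in $H^s_W$, then $W\gtrsim W_*$.
\end{proposition}

\begin{proof}
It suffices to compare the weights at points $y_0$ with $R\ge2$. For a large real parameter $\mu$, take $r_0=\theta_0=0$ and
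\[
Z_0=\frac{\epsilon}{W(y_0)}\,\mu^{-s}\chi_0(y-y_0)\cos\big(\mu\,\omega\cdot(y-y_0)\big)\,\ee(0).
\]
Then $\|U_0\|_{H^s_W}\lesssim\epsilon$. By stability we may fix $\epsilon>0$, independent of $y_0$ and $\mu$, so that the solution is global and $\|U(t)\|_{H^s}\le\Lambda(t)$.

Let $t_1=R^{1/\kappa}$ and $\lambda=\frac R2+i\mu$. We keep $y_0$ fixed and let $\mu\to\infty$. The symbols $O$ and $o$ in this proof may depend on $y_0$. By \eqref{E:ENTROPY}, $\mathcal S=O(\mu^{-2s})$ on $[0,t_1]$. Lemma \ref{L:ADJOINT} and the bound $Q\lesssim wS$ give
\begin{equation}\label{E:FCONS}
F(t_1)-F(0)=O(\mu^{1-2s}+\mu^{-1-s})=o(\mu^{-s}).
\end{equation}
By \eqref{E:GAUSS},
\[
F(t)=M\,\overline w^{1/2}\int e^{i\mu\varphi}\,w^{1/2}(y-y_0)\,\frac{\ell\cdot X}{w(y)}\,dy .
\]
At $t=0$ we have $\ell\cdot X/w=\ee\cdot Z_0$, so
\[
F(0)=\frac{\epsilon\,w(y_0)^{1/2}}{W(y_0)}\,\mu^{-s}\Big(\frac12\int\chi_0w^{1/2}+o(1)\Big).
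\]
At time $t_1$ the function $U$ is bounded uniformly in $\mu$. Hence $\ell\cdot X/w=\ee\cdot Z+(r+\theta)/c+O(S)$. Since $\|e^{i\mu\omega\cdot y}w^{1/2}\|_{H^{-s}}\lesssim\mu^{-s}$, we obtain
\[
|F(t_1)|\le C\,M(t_1)\,\overline w(t_1)^{1/2}\Lambda(t_1)\,\mu^{-s}+o(\mu^{-s}),
\]
with $C$ independent of $y_0$. Multiplying \eqref{E:FCONS} by $\mu^s$ and passing to the limit gives
\[
\frac{\epsilon}{W(y_0)}\lesssim M(t_1)\Lambda(t_1)e^{-h_{t_1}(y_0)} .
\]
Now $M(t_1)\Lambda(t_1)\sim(1+t_1)^{|\kappa-1|/2}\sim R^m$, and
\begin{equation}\label{E:TAIL}
0\le h(y_0)-h_{t_1}(y_0)\lesssim R(1+t_1)^{-\kappa}\le1 .
\end{equation}
Therefore $W(y_0)\gtrsim\epsilon W_*(y_0)$.
\end{proof}

\subsection{Breakdown}

\begin{proposition}\label{P:BLOWUP}
There is $K\ge1$, depending only on $d$, $\alpha$ and the Dyson solution, with the following property. Whenever $R=|y_0|\ge2$ and $R^{-1}\le t_1\le R^{1/\kappa}$, there is $U_0=(Z_0,0,0)\in C_c^\infty(\BB(y_0,1))$ such that
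\begin{equation}\label{E:SIZE}
\|U_0\|_{H^s}\le C_sR^{Ks}e^{-h_{t_1}(y_0)}\qquad\text{for all }s\ge0,
\end{equation}
and \eqref{E:U} has no classical solution on $[0,t_1]\times\R^d$ with data $U_0$.
\end{proposition}

\begin{proof}
Fix a nonzero $\psi\in C_c^\infty((-1,0))$ with $\psi\ge0$. Let $\lambda=R^K$, with $K$ to be chosen, and
\[
Z_0=\lambda^{-1/2}e^{-h_{t_1}(y_0)}\,\chi_0(y-y_0)\,\psi\big(\lambda\,\omega\cdot(y-y_0)\big)\,\ee(0).
\]
Then \eqref{E:SIZE} holds. Suppose that a classical solution exists on $[0,t_1]$. The constants below do not depend on $K$.

By Lemma \ref{L:FP}, $U(t)$ is supported in
\[
\Sigma_t=\{y:\ |y-y_0|\le1+\tau_\infty,\ \varphi(t,y)\le0\}.
\]
On this set \eqref{E:GAUSS} gives $w\sim\overline w(t)e^{-R\varphi}\ge\overline w(t_1)$. Put $F_*=\overline w(t_1)^{1/2}\lambda^{-3/2}$. On the support of $Z_0$ we have $|R\varphi|\le|\lambda\varphi|\le1$, and therefore
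\[
F(0)\sim F_*,\qquad\mathcal S(0)\sim\overline w(t_1)\lambda^{-2}=\lambda F_*^2 .
\]
By \eqref{E:ENTROPY}, $\mathcal S\le R^C\lambda F_*^2$ on $[0,t_1]$. Since $\int_{\Sigma_t}e^{2\lambda\varphi}\,dy\lesssim\lambda^{-1}$, it follows that
\begin{equation}\label{E:TWO}
\begin{aligned}
\int e^{\lambda\varphi}w^{1/2}\sqrt S\,dy&\lesssim\lambda^{-1/2}\mathcal S^{1/2}\le R^CF_*,\\
\int e^{\lambda\varphi}w^{1/2}S\,dy&\lesssim\overline w(t_1)^{-1/2}\mathcal S\le R^C\lambda^{-1/2}F_* .
\end{aligned}
\end{equation}
By \eqref{E:POINT} and Lemma \ref{L:ADJOINT}, on $[0,t_1]$ we then have
\[
|F(t)|\le R^CF_*,\qquad\Big|F(t)-F(0)-\int_0^tG\Big|\le R^C\lambda^{-1/2}F_* .
\]
Moreover $G\ge0$ by \eqref{E:POS}. If $K$ is large, we conclude that
\begin{equation}\label{E:UPDOWN}
F(t)\ge\tfrac12F(0)\gtrsim F_*\quad\text{on }[0,t_1],\qquad\int_0^{t_1}G\le R^CF_* .
\end{equation}

Now let $t\in[t_1-R^{-1},t_1]$. Since $\partial_th_t(y_0)\lesssim R$, we have $\overline w(t)\lesssim\overline w(t_1)$. Using $\lambda-\frac R2\ge\frac\lambda2$ and \eqref{E:TWO},
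\[
\int_{\Sigma_t}e^{\lambda\varphi}w^{1/2}(1+S)\,dy\lesssim\overline w(t_1)^{1/2}\lambda^{-1}+R^C\lambda^{-1/2}F_*\le R^C\lambda^{1/2}F_* .
\]
By \eqref{E:POS} and the Cauchy--Schwarz inequality,
\[
F_*^2\lesssim F(t)^2\lesssim M^2\int e^{\lambda\varphi}w^{-1/2}Q\,dy\int_{\Sigma_t}e^{\lambda\varphi}w^{1/2}(1+S)\,dy\le R^C\lambda^{-1/2}F_*\,G(t).
\]
Thus $G\ge R^{-C}\lambda^{1/2}F_*$ on an interval of length $R^{-1}$. Comparing with \eqref{E:UPDOWN} gives $R^{K/2}\le R^C$, which is false for large $K$.
\end{proof}

\section{Proof of the Main Theorems}\label{S:END}

\begin{proof}[Proof of Theorem \ref{T:MAIN}]
Suppose first that \eqref{E:E} fails. Choose $\xi$ outside the hyperplane of Proposition \ref{P:DEG}. For every $\epsilon\ne0$, the data $U_0=(\epsilon\chi_0\xi,0,0)$ have momentum $\epsilon\,\overline T^{1/2}\big(\int w\chi_0\big)\xi$, so they generate no global classical solution. Thus (a) and stability both fail. We may therefore assume \eqref{E:E}.

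(I) If (b) holds, we may take $n$ to be a nonnegative integer, and then $W\gtrsim\langle y\rangle^{-n}W_*$. Theorem \ref{T:GLOBAL} gives (a). Conversely, assume (a). The data of Proposition \ref{P:BLOWUP} with $t_1=R^{1/\kappa}$ must have $H^s_W$ norm larger than $\varepsilon$. By \eqref{E:SIZE} and \eqref{E:TAIL},
\[
\varepsilon\lesssim W(y_0)|y_0|^{Ks}e^{-h(y_0)}\qquad\text{for all }|y_0|\ge2,
\]
which is (b).

(II) Sufficiency is Theorem \ref{T:GLOBAL} with $n=0$, and necessity is Proposition \ref{P:AMP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:INSTANT}]
Choose points $y_i$ with $R_i=|y_i|\ge3$ and $R_{i+1}\ge2R_i$ such that
\[
L_i:=\max(\log W(y_i),0)+\log R_i=o(R_i).
\]
Put $t_i=(L_i/R_i)^{1/2}\to0$. After discarding finitely many indices, $R_i^{-1}\le t_i\le1$ and the balls $\BB(y_i,2+\tau_\infty)$ are disjoint. Let $U_0^i$ be the data of Proposition \ref{P:BLOWUP} for the point $y_i$ and the time $t_i$. For some $c_1>0$ we have $h_{t_i}(y_i)\ge c_1R_it_i=c_1L_i/t_i$. So for each $s$ and all large $i$,
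\[
\|U_0^i\|_{H^s_W}\le C_s\exp\big((1+Ks-c_1/t_i)L_i\big)\le C_sR_i^{-1}.
\]
Hence $U_0=\sum_{i\ge i_0}U_0^i$ lies in every $H^s_W$, and $\|U_0\|_{H^{s_0}_W}\le\varepsilon$ if $i_0$ is large.

Suppose a classical solution with these data exists on $[0,\bar t\,]$ for some $\bar t>0$. By Lemma \ref{L:FP} it is supported in the union of the balls $\BB(y_i,1+\tau_\infty)$. Its restriction to the $i$th ball, extended by zero, is a classical solution with data $U_0^i$. This contradicts Proposition \ref{P:BLOWUP} as soon as $t_i\le\bar t$.
\end{proof}

\appendix

\section{Time Based Inequalities}

Estimates of the following kind are known \cite{Sid17,HJ}. We include a proof for all dimensions. The functional used in (a) is the affine case of a classical one, see \cite{Serre15}.

\begin{lemma}\label{L:TIME}
\begin{enumerate}
\item[(a)] Every solution of \eqref{E:ODE} satisfies $|A'|\lesssim1$, $|A|\lesssim1+t$ and $T_A\lesssim(1+t)^{-2\nu}$.
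\item[(b)] Under \eqref{E:E}, the estimates \eqref{E:TIME} hold and $B,B',B'',\Gamma,\Gamma'$ are bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L=A'A^{-1}$ and $N=(1+t)A'-A$. Then
\[
\alpha T_A'=-T_A\tr L,\qquad N'=(1+t)T_AA^{-\top}.
\]
(a) The first two bounds follow from the conservation of $\frac12|A'|^2+\alpha T_A$, where $|\cdot|$ is the Hilbert--Schmidt norm. The function $\mathcal I=\frac12|N|^2+\alpha(1+t)^2T_A$ satisfies
\[
\mathcal I'=(2\alpha-d)(1+t)T_A\le\frac{2(1-\nu)}{1+t}\,\mathcal I .
\]
So $\mathcal I\lesssim(1+t)^{2-2\nu}$, which gives the third bound.

(b) By \eqref{E:E} and $|A|\lesssim1+t$, all singular values of $A$ are comparable to $1+t$, and $T_A\sim(1+t)^{-2\kappa}$. This gives the estimate for $B$. Next, $|N'|\lesssim(1+t)^{-2\kappa}$, so $|N|\lesssim(1+t)^{1-\nu}$ and
\[
L=\frac{I+NA^{-1}}{1+t}=\frac I{1+t}+O\big((1+t)^{-1-\nu}\big).
\]
Since $\Gamma=L-\frac1{2\alpha}(\tr L)I$, the estimate for $\Gamma$ follows. The remaining bounds follow from $L'=T_AA^{-\top}A^{-1}-L^2$ and $B'=-\big(L^\top+\frac1{2\alpha}(\tr L)I\big)B$.
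\end{proof}

\end{document}
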